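# Jordan domains in the Fatou set of a rational map with two critical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove: If a rational map with exactly two critical points has an attracting cycle of period at least two, and no recurrent critical point lies on the boundary of its immediate basin, then every component of the basin is a Jordan domain. For any rational map with two critical points, a component of an attracting or parabolic basin is a Jordan domain if it has locally connected boundary and is not completely invariant. Both results extend a theorem of Pilgrim on critically finite maps.

## 1. Introduction

Let $f$ be a rational map of degree $d\ge 2$, with Julia set $J(f)$. We call $f$ *bicritical* if it has exactly two critical points, not counting multiplicity. Every quadratic rational map is bicritical. A critical point is *recurrent* if it lies in $J(f)$ and its forward orbit accumulates on it. A Fatou component $\Omega$ is *completely invariant* if $f^{-1}(\Omega)=\Omega$.

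Pilgrim [P] proved that if $f$ is bicritical, critically finite, and not conjugate to a polynomial, then all its Fatou components are Jordan domains. In this paper we remove the finiteness assumption.

**Theorem 1.1.** *Let $f$ be a bicritical rational map with an attracting cycle of period at least two. If the boundary of the immediate basin contains no recurrent critical point, then every component of the basin is a Jordan domain.*

If the second critical point is off that boundary, nothing is assumed about its orbit. The orbit may accumulate on the boundary, or be dense in $J(f)$. The map may have a Cremer point or be infinitely renormalizable, and $J(f)$ need not be locally connected.

**Theorem 1.2.** *Let $f$ be a bicritical rational map, and let $\Omega$ be a component of an attracting or parabolic basin which is not completely invariant. If $\partial\Omega$ is locally connected, then $\Omega$ is a Jordan domain.*

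**Corollary 1.3.** *If a bicritical map is geometrically finite or satisfies the Collet–Eckmann condition, then every Fatou component which is not completely invariant is a Jordan domain.*

Pilgrim's theorem generalized an argument of Rees [R] for certain quadratic maps. It passes to hyperbolic maps by quasiconformal deformation; see [DFGJ]. Quadratic maps with a critical point of period two have been studied with rays and puzzles special to that family [AY, Ti]. For polynomials, Roesch and Yin [RY] proved that every bounded attracting or parabolic component is a Jordan domain. Their proof uses external rays, which are not available here.

The statement one would most like is the analogue of [RY]: *every attracting or parabolic component of a bicritical map is completely invariant or a Jordan domain.* We do not prove this in full. By Theorem 1.2, a counterexample would have non-locally connected boundary. By Theorem 1.1, in the attracting case its cycle would also have a recurrent critical point on its boundary.

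The proof of Theorem 1.2 starts from Pilgrim's idea of following the complementary components of $\overline\Omega$ around the cycle. His argument ends with expansion on $J(f)$, which we replace by the Schwarz lemma and a comparison of rotation numbers. For Theorem 1.1 we move the free critical value slightly, to obtain a critically finite branched covering which agrees with $f$ near $\overline\Omega$. The main point is that this covering has no Thurston obstruction. An obstruction would force a periodic point of small period and negative index, whereas the periodic points of small period are those of $f$, and have positive index.

Section 2 collects known results. Section 3 studies the complement of the closure of a periodic component, and Section 4 contains the index argument. The theorems are proved in Section 5. Section 6 gives examples and discusses the case left open.

## 2. Background

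### 2.1 Maps with two critical points

We write $c_1,c_2$ for the critical points and $v_1,v_2$ for their images. Up to Möbius changes of coordinates in the domain and in the range, $f$ is $z\mapsto z^d$. Hence:

- a domain containing a critical value has connected preimage;
- a simply connected domain containing no critical value has $d$ univalent lifts;
- a Jordan curve separating $v_1$ from $v_2$ has a single lift, of degree $d$.

The same holds for topological branched coverings of the sphere with two critical points.

**Proposition 2.1** [M2, Theorem 3.1]. *If $f$ is bicritical, then $J(f)$ is connected or totally disconnected. In the second case there is only one Fatou component.*

**Proposition 2.2** [P, §2.4]. *Let $U$ be a Jordan domain whose closure contains at most one critical value. Then each component $V$ of $f^{-1}(U)$ is a Jordan domain. If $U$ itself contains no critical value, $f:\overline V\to\overline U$ is a homeomorphism.*

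### 2.2 Local connectivity

A rational map is *geometrically finite* if every critical point in $J(f)$ has a finite orbit. It is *semi-hyperbolic* if it has no parabolic cycle and no recurrent critical point.

**Theorem 2.3** [TY, Mi]. *Suppose $f$ is geometrically finite, semi-hyperbolic, or Collet–Eckmann, and $J(f)$ is connected. Then $J(f)$ is locally connected, and hence so is the boundary of each Fatou component.*

We also use the following fact [P, §2.3]. If a simply connected domain $\Omega$ has locally connected boundary, then each component of $\widehat{\mathbb C}-\overline\Omega$ is a Jordan domain.

### 2.3 Levy cycles

Let $F$ be a critically finite branched covering of the sphere with postcritical set $A$. Isotopies are taken relative to $A$. A *Levy cycle* is a family $\gamma_l$, $l\in\mathbb Z/q$, of disjoint, pairwise non-isotopic Jordan curves, each with at least two points of $A$ on either side, such that $\gamma_l$ is isotopic to a degree one lift of $\gamma_{l+1}$. The next result combines Thurston's theorem [DH2] with work of Levy, Rees, Shishikura and Tan; see [T, §3].

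**Theorem 2.4.** *Suppose $F$ has exactly two critical points and hyperbolic orbifold. If $F$ is not equivalent to a rational map, it has a Levy cycle of one of the following kinds.*

(a) *The curves bound disjoint discs, each isotopic to a degree one lift of the next.*

(b) *$q=1$, and the lift is isotopic to $\gamma_1$ with its orientation reversed.*

(c) *$q\ge2$, the curves bound disjoint discs, and the complement $C$ of these discs is isotopic to a degree one lift of itself.*

In [T], cycles of kind (a) are called *degenerate* and the others *good*.

### 2.4 The fixed point index

A self-map of a surface or locally finite graph with compact fixed point set has an integer *index*; see [J]. The index is additive, and is invariant under homotopies whose fixed points stay in a compact set. It is unchanged on restricting to a subcomplex containing the image. On a compact space it equals the Lefschetz number. An isolated fixed point of a holomorphic map has positive index.

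## 3. Holes

**Convention:** In this section $f$ is bicritical, and $\Omega_0,\dots,\Omega_{p-1}$ is a cycle of attracting or parabolic components with $p\ge2$. Indices are taken modulo $p$, with $f(\Omega_i)=\Omega_{i+1}$. The cycle contains a critical point, and we label so that $c_1\in\Omega_0$ and $v_1\in\Omega_1$.

By Proposition 2.1, $J(f)$ is connected, so all Fatou components are simply connected.

**Notation:**

- $g=f^p$, $K_i=\overline{\Omega_i}$, and $K=\bigcup K_i$. Since $v_1\in\Omega_1$, we have $f^{-1}(K_1)=K_0$.
- A *hole* of $K_i$ is a component of $\widehat{\mathbb C}-K_i$. Each $\Omega_k$ with $k\ne i$ lies in a hole of $K_i$.
- A hole of $K_i$ is *occupied* if it contains some $\Omega_k$. It is the *main hole* if it contains all $\Omega_k$ with $k\neq i$.

Both theorems will follow once we know that $K_1$ has a main hole containing $v_2$.

**Proposition 3.1 (Main holes pull back).**

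1. *If $K_{i+1}$ has a main hole $U$ containing a critical value, then $K_i$ has a main hole containing $f^{-1}(U)$. For $i+1\ne1$, a main hole of $K_{i+1}$ always contains $v_1$.*
2. *Suppose $K_1$ has a main hole containing $v_2$. Then every $K_i$ has a main hole $U_i$. The continua $Y_i=\widehat{\mathbb C}-U_i$ satisfy $f(Y_i)\subset Y_{i+1}$, and their interiors lie in the Fatou set.*

**Proof:** The set $f^{-1}(U)$ is connected, misses $K_i$, and contains $\Omega_k$ for all $k\ne i$. This proves 1. Applying it for $i=0,p-1,\dots,1$ gives $f^{-1}(U_{i+1})\subset U_i$ for all $i$. The last assertion follows from Montel's theorem. ∎

**Proposition 3.2 (Locally connected boundary).** *If the $\partial\Omega_i$ are locally connected, then $K_1$ has a main hole containing $v_2$.*

**Proof:** All holes are Jordan domains.

**Step 1.** *$K_1$ has a main hole.* Among the occupied holes of all the $K_i$, choose one, $U$, containing the fewest components of the cycle. Let $\Omega_k\subset U$. The Jordan domain $\widehat{\mathbb C}-\overline U$ lies in a single hole of $K_k$. Every other hole of $K_k$ lies in $U$ and misses $\Omega_k$, so it is unoccupied by minimality. Thus $K_k$ has a main hole. By Proposition 3.1(1), so do $K_{k-1},\dots,K_1$.

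Let $V_1$ be the main hole of $K_1$, and let $Y=\widehat{\mathbb C}-V_1$. From now on we suppose that $v_2\notin V_1$, and seek a contradiction.

**Step 2.** *There is a cycle of occupied holes.* By Proposition 2.2, the closure of each lift of $V_1$ maps homeomorphically onto $\overline{V_1}$. For $i\ne0$ we have $\Omega_{i+1}\subset V_1$, so $\Omega_i$ lies in one such lift. Extend the restriction of $f$ to the closure of this lift to an orientation-preserving homeomorphism $H_i$ of the sphere. Then $H_i(K_i)=K_{i+1}$.

Define the *successor* of a hole $U$ of $K_i$ to be $H_i(U)$ if $i\ne0$, and $f(U)$ if $i=0$. It is a hole of $K_{i+1}$.

The successor of an occupied hole is occupied. This is clear for $i=0$. For $i\neq0$, either $H_i(U)$ contains $\operatorname{int}Y\supset\Omega_1$, or it lies in $V_1$. In the latter case $H_i=f$ on $U$, and the claim follows. In all cases $f$ maps the boundary of an occupied hole onto the boundary of its successor by an orientation-preserving homeomorphism.

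Let $V_2,\dots,V_p$ be the successive successors of $V_1$. The successor of $V_p$ is $V_1$, because $K_1$ has only one occupied hole. Put $\gamma_i=\partial V_i$.

**Step 3.** *The curve $\gamma_1$ meets $K_k$ for some $k\ne1$.* Suppose not. Then $K_k\subset V_1$ for $k\neq1$. Iterating forward shows that $\gamma_i\cap K_k=\emptyset$ whenever $k\ne i$. So a thin collar of $\gamma_i$ in $V_i$ lies in a component $W_i$ of $\widehat{\mathbb C}-K$. Each $W_i$ meets $V_1$, and hence lies in $V_1$.

Consider the branch of $f^{-1}$ on $V_1$ which takes the collar of $\gamma_{i+1}$ to a collar of $\gamma_i$. It maps $W_{i+1}$ into $W_i$, since $f(K)\subset K$. Composing these branches, we get a univalent branch $W_1\to W_1$ of $g^{-1}$ which preserves the homotopy class of the core curve of the collar.

That curve separates the nondegenerate continua $\gamma_1$ and $K_2$, so it is homotopic to a closed hyperbolic geodesic of $W_1$. By the Schwarz–Pick lemma the branch is a covering, hence an automorphism. Then $g(W_1)=W_1$, and $W_1$ is a multiply connected Fatou component. This is impossible.

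**Step 4.** *The rotation number $\alpha$ of $g|_{\gamma_1}$ is irrational.* Otherwise some iterate has a nonempty finite set of fixed points on $\gamma_1$. An arc of $\gamma_1$ then converges to one of them under forward iteration. By the Snail Lemma [M1, §16], that point is attracting or parabolic, and the arc lies in its basin. But $\gamma_1\subset J(f)$.

**Step 5.** By Step 3, $T=\gamma_1\cap K_k$ is nonempty for some $k\in\{2,\dots,p\}$. We have $g(T)\subset T$, so $T$ and $g(T)$ are infinite by Step 4. Let $U$ be the hole of $K_k$ containing $\operatorname{int}Y$. Then $T\subset\partial U$. Since $U$ is occupied, its $p$-th successor is $V_k$. Hence $g(T)\subset\partial U\cap\partial V_k$.

Two distinct holes of $K_k$ have at most one common boundary point. Indeed, if they had two, arcs joining these points through the two holes would form a Jordan curve which misses $\Omega_k$ and has points of $\Omega_k$ on both sides. Therefore $U=V_k$.

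So $Y$ and $\widehat{\mathbb C}-V_k$ are closed discs with disjoint interiors, and their oriented boundaries induce opposite cyclic orders on $T$. The cyclic order of one orbit determines the rotation number, so $g|_{\gamma_k}$ has rotation number $-\alpha$. On the other hand, $f^{k-1}:\gamma_1\to\gamma_k$ is an orientation-preserving conjugacy from $g|_{\gamma_1}$ to $g|_{\gamma_k}$. Thus $2\alpha\in\mathbb Z$, contradicting Step 4. ∎

The next proposition does not assume local connectivity. Its proof uses the external map of Douady and Hubbard [DH1]; a similar argument appears in [BOPT].

**Proposition 3.3 (No critical point on the boundary).** *Suppose that $c_1$ is periodic, that $v_2\in J(f)-K$, and that $K_1$ has a main hole containing $v_2$. Then $\Omega_1$ is a quasidisc.*

**Proof:** We use the notation of Proposition 3.1. Since $Y_i-K_i$ lies in the Fatou set, $v_2\in U_i$ for all $i$.

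Let $i\ne0$. The full continuum $Y_{i+1}$ contains no critical value, so a disc neighborhood of it has a univalent lift containing $Y_i$. The corresponding lift of $Y_{i+1}$ is a full continuum which contains $K_i$, has its boundary in $K_i$, and misses $c_1$. It is therefore equal to $Y_i$. Also $f^{-1}(U_1)$ is a hole of $K_0$, so $f^{-1}(Y_1)=Y_0$.

It follows that $Y_1$ is a component of $g^{-1}(Y_1)$, and that $g$ is proper of degree $d$ near $Y_1$. Its only critical point there is the fixed point $v_1$. Uniformizing $U_1$ and reflecting, we obtain from $g$ a real-analytic covering $E$ of the unit circle, of degree $d$ and without critical points.

Suppose $E$ has a non-repelling periodic point. Its multiplier is real and positive, so it attracts an open subset of the unit disc. The corresponding open subset of $U_1$ converges to $\partial U_1\subset J(f)$ under iteration of $g$, so it lies in a parabolic basin. But $f$ has no parabolic cycle, since $c_1$ is periodic and $c_2\in J(f)$.

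Thus all periodic points of $E$ are repelling, and $E$ is expanding by Mañé's theorem [Ma, Theorem A]. Hence $g$ has a polynomial-like restriction of degree $d$ with filled Julia set $Y_1$. Its only critical point is fixed, so it is hybrid equivalent to $z^d$ [DH1]. So $Y_1$ is a closed quasidisc, and its interior is $\Omega_1$. ∎

## 4. Levy cycles and fixed points

Index counts have long been used to locate fixed points in holomorphic dynamics [GM]. Here we use one to exclude Thurston obstructions. We begin with an inequality for graphs, of the kind studied in [JWZ].

**Lemma 4.1.** *Let $X$ be a connected, locally finite graph with finitely generated fundamental group. Let $\beta:X\to X$ be homotopic to the identity, with compact fixed point set. Then*
$$\operatorname{ind}(\beta)\le\chi(X).$$
*Suppose further that $X_0$ is a connected invariant subgraph containing a fixed point, and that $\beta|_{X_0}$ is homotopic to the identity of $X_0$. Then*
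$$\operatorname{ind}(\beta)\le\operatorname{ind}(\beta|_{X_0}).$$

**Proof:** Cut finitely many edges at interior points to obtain a compact connected set $Z\subset X$ with two properties. The interior of $Z$ contains the fixed points, and each component of $X-Z$ is a tree attached at one cut point. Let $r:X\to Z$ collapse these trees.

Call a cut point *outward* if $\beta$ maps it into its own tree, and let $a$ be the number of outward points. The fixed points of $r\circ\beta|_Z$ are those of $\beta$ together with the outward points. Near an outward point this map is constant, so the index there is one. The Lefschetz number is $\chi(Z)=\chi(X)$. Hence
$$\operatorname{ind}(\beta)=\chi(X)-a .$$
The same count for $Z\cap X_0$ gives $\operatorname{ind}(\beta|_{X_0})=\chi(X_0)-a_0$. Here $a_0\le a$ and $\chi(X)\le\chi(X_0)$. ∎

**Proposition 4.2 (No obstruction).** *Let $F$ be a branched covering of $\widehat{\mathbb C}$ with exactly two critical points. Suppose $c_1$ lies in a cycle $P$ of period $p\ge2$, and $c_2\notin P$ is eventually mapped into $P$. Suppose that $F$ has finitely many periodic points of period at most $p$, and is holomorphic near each of them. Then $F$ is equivalent to a rational map.*

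**Proof:** The postcritical set $A$ contains $P$ and at least one other point, so the orbifold is hyperbolic. Suppose the conclusion fails, and take a Levy cycle as in Theorem 2.4.

**Step 1. The Levy cycle is short.** The only periodic points of $A$ are those of $P$, and this cycle contains a critical point. This excludes kind (a). In kind (c) it shows that $C\cap A=\emptyset$, since $F$ would permute the points of $C\cap A$. In particular $q\ge3$ in kind (c).

Each side of each $\gamma_l$ meets $P$. For suppose a side does not. The curve has a degree one lift, so it does not separate the critical values, and this side contains neither of them. It therefore lifts homeomorphically to a side of $\gamma_{l-1}$, up to isotopy, which again misses $P$. Continuing around the cycle, we find a periodic point in $A-P$, which is impossible. Hence $q\le p$.

**Step 2. Lifts and their indices.** Choose small disjoint closed discs about the points of $A$, each mapped by $F$ into the interior of the disc about the image point. Let $\Sigma$ be the complement of their interiors, with universal covering $\pi:\widetilde\Sigma\to\Sigma$ and deck group $G$. The set $\Sigma_n=F^{-n}(\Sigma)$ is a connected surface in the interior of $\Sigma$, and $F^n:\Sigma_n\to\Sigma$ is a covering. Let $\iota:\Sigma_n\to\Sigma$ be the inclusion.

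A *lift of order $n$* is a continuous map $b:\widetilde\Sigma\to\widetilde\Sigma$ such that
$$\pi\circ b=\iota\circ s,\qquad\text{where } s:\widetilde\Sigma\to\Sigma_n \text{ satisfies } F^n\circ s=\pi .$$
The map $s$ is a universal covering, and its deck group $G_s$ has finite index in $G$. There is a homomorphism $\varphi:G_s\to G$ with $b\circ u=\varphi(u)\circ b$. The subgroup $H=\{u\in G_s:\varphi(u)=u\}$ is finitely generated, by a theorem of Goldstein and Turner [GT].

The map $b$ descends to $\widetilde\Sigma/H$. Under $s$, its fixed points there correspond bijectively to an open and closed subset (a Nielsen class) of the compact set $\{x:F^n(x)=\iota(x)\}$. Let $\operatorname{ind}(b)$ be their total index.

A homotopy of $\iota$ lifts to a homotopy of $b$ with the same $\varphi$. The same correspondence, taken over $\Sigma_n\times[0,1]$, shows that the fixed points stay in a compact subset of $\widetilde\Sigma/H$. So $\operatorname{ind}(b)$ does not change.

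Near a fixed point, the original $b$ is conjugate to a local inverse of $F^n$. By hypothesis, therefore,
$$\text{for } n\le p,\quad \operatorname{ind}(b)\ge0,\ \text{ and }\ \operatorname{ind}(b)\ge1 \text{ if $b$ has a fixed point.}\tag{1}$$

On the other hand, we may homotope $\iota$ so that its image lies in a spine $\Gamma$ of $\Sigma$. Then $b$ restricts to a self-map of the tree $\widetilde\Gamma$ which commutes with $H$. The induced map on $X=\widetilde\Gamma/H$ is homotopic to the identity. By Lemma 4.1,
$$\operatorname{ind}(b)\le\chi(X)=1-\operatorname{rank}H.\tag{2}$$

**Step 3. Kind (c) is impossible.** Take $n=q$. A component $C'$ of $F^{-q}(C)$ is isotopic to $C$ and maps homeomorphically onto it, preserving each boundary component up to isotopy. Choose $\Gamma$ to contain a spine $\Gamma_0$ of $C$. Homotope $\iota$ so that $\iota(\Sigma_q)\subset\Gamma$ and $\iota(C')\subset\Gamma_0$.

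Then $\iota\circ(F^q|_{C'})^{-1}$ restricts to a self-map of $\Gamma_0$ acting trivially on $H_1(\Gamma_0)\cong\mathbb Z^{q-1}$. Its Lefschetz number is $2-q<0$, so one of its fixed point classes has negative index.

This class is given by a lift of the map to a component $\widetilde\Gamma_0$ of $\pi^{-1}(\Gamma_0)$. That lift extends to a lift $b$ of order $q$. Let $H_0$ be the stabilizer of $\widetilde\Gamma_0$ in $H$, and let $X_0=\widetilde\Gamma_0/H_0$. The index of the class is the index of the map induced by $b$ on $X_0$. Distinct translates of $\widetilde\Gamma_0$ are disjoint, so $X_0$ is a subgraph of $X$. Lemma 4.1 now gives $\operatorname{ind}(b)<0$. This contradicts (1), since $q\le p$.

**Step 4. Kind (b) is impossible.** Take $n=1$. Let $\gamma=\gamma_1$, and let $\gamma'$ be its lift isotopic to $\gamma$. After following $\iota$ by an isotopy of $\Sigma$, we may assume that $\iota(\gamma')=\gamma$. We may also assume that the resulting branch of $\iota\circ F^{-1}$ is $(x,t)\mapsto(-x,-t)$ on an annular neighborhood $\mathbb R/\mathbb Z\times[-1,1]$ of $\gamma$. Let $b$ be a lift given by the same formula near a component $L$ of $\pi^{-1}(\gamma)$. It has one fixed point on $L$, of index one.

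We claim that it has no other. Since $\iota^{-1}(\gamma)=\gamma'$, a point mapped by $b$ into $\pi^{-1}(\gamma)$ already lies in $\pi^{-1}(\gamma)$. Suppose $y\notin L$ is fixed. Join $L$ to $y$ by a path meeting $\pi^{-1}(\gamma)$ the least possible number of times, say $k$, after its initial point. The image path meets $\pi^{-1}(\gamma)$ at most $k$ times after its initial point. But it leaves $L$ on the opposite side and ends at $y$, so it does so at least $k+1$ times. This proves the claim.

Thus $\operatorname{ind}(b)=1$. Undoing the isotopy, we get a lift $b$ for the original $\iota$ which has a fixed point. If $u$ generates the stabilizer of $L$, then $b\circ u=u^{-1}\circ b$. So $b^2$ is a lift of order two whose group $H$ contains $u$, and $\operatorname{ind}(b^2)\le0$ by (2). Since $b^2$ has a fixed point and $p\ge2$, this contradicts (1). ∎

## 5. Proofs of the theorems

### 5.1 Proof of Theorem 1.2

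An invariant attracting or parabolic component contains a critical value. It therefore has connected preimage, and is the whole basin. So $\Omega$ eventually maps onto a cycle of period $p\ge2$, and Section 3 applies. The boundaries $\partial\Omega_i$ are continuous images of the continuum $\partial\Omega$, so they are locally connected.

By Propositions 3.2 and 3.1, the interior of each closed Jordan disc $Y_i$ lies in the Fatou set. It contains $\Omega_i$, so it equals $\Omega_i$.

Now let $U$ be a non-periodic component of the basin. Then $f(U)\ne\Omega_1$, so $v_1\notin\overline{f(U)}$. By Proposition 2.2 and induction on the preperiod, $U$ is a Jordan domain. Thus all components of the basin are Jordan domains. ∎

**Proof of Corollary 1.3:** For these maps every Fatou component lies in an attracting or parabolic basin. Apply Proposition 2.1, Theorem 2.3 and Theorem 1.2. ∎

### 5.2 Proof of Theorem 1.1

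We use the notation of Section 3. If $c_2$ is in the Fatou set, $f$ is geometrically finite. If $c_2\in J(f)$ is not recurrent, $f$ is semi-hyperbolic. In both cases Theorems 2.3 and 1.2 apply. So we may assume that $c_2\in J(f)-K$.

Then $v_2\notin K$ as well. For the components of $f^{-1}(\Omega_{i+1})$ are permuted transitively by the deck transformations of $f$, which fix $c_2$. So $v_2\in K_{i+1}$ would imply $c_2\in K_i$.

A standard quasiconformal surgery [BF, Chapter 4] makes $c_1$ periodic. The new map is bicritical, and is conjugate to $f$ near the Julia set. We may therefore assume that $c_1$ lies in a cycle $P$ of period $p$.

**Step 1. Moving the critical value.** The point $v_2$ is not periodic, since its only preimage is $c_2\in J(f)$. Choose a round disc $D$ centered at $v_2$, so small that
$$\overline D\cap K=\emptyset,\qquad f^k(\overline D)\cap\overline D=\emptyset\quad(1\le k\le p).$$
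Since $v_2\in J(f)$, the disc contains iterated preimages of $c_1$. Let $w\in D$ be one which reaches $c_1$ in the fewest steps. Its forward orbit never returns to $D$.

Let $h$ be a diffeomorphism with compact support in $D$ and $h(v_2)=w$. Put $F=h\circ f$. Then $F=f$ near $K$. The critical values of $F$ are $v_1$ and $w$, and the $F$-orbit of $w$ is its $f$-orbit, which lands in $P$.

No $F$-periodic orbit of period at most $p$ meets $f^{-1}(D)$. Indeed, two consecutive visits would give a point of $D$ which returns to $D$ under $f^k$ for some $k\le p$. So these orbits are periodic orbits of $f$, and $F=f$ near them. By Proposition 4.2, $F$ is equivalent to a rational map $f_*$.

The map $f_*$ is bicritical and critically finite, and has no fixed critical point. By [P], its Fatou components are Jordan domains.

**Step 2. Comparing $F$ with $f_*$.** We use the usual pullback construction; see [R] and [S]. Choose homeomorphisms $\psi_0,\psi_1$, isotopic relative to the postcritical set $A$ of $F$, with $\psi_0\circ F=f_*\circ\psi_1$. We may arrange that $\psi_0$ is a conformal conjugacy on a forward invariant neighborhood $N$ of $P$, and that the isotopy is constant on $N$. Lifting the isotopy gives homeomorphisms $\psi_n$ with
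$$\psi_n\circ F=f_*\circ\psi_{n+1},\qquad \psi_{n+1}=\psi_n\ \text{ on } A\cup F^{-n}(N).$$
Away from $\psi_0(P)$, the map $f_*$ uniformly expands its orbifold metric. So the tracks of the lifted isotopies shrink geometrically, and $\psi_n$ converges uniformly to a continuous map $\Psi$.

Since $F=f$ on $K$, every point of $\Omega_1$ eventually enters $N$. Hence $\Psi(\Omega_1)$ is a connected subset of the Fatou set of $f_*$. It lies in the Fatou component $\Omega^*$ containing $\psi_0(v_1)$, and so $\Psi(K_1)\subset\overline{\Omega^*}$.

**Step 3. The main hole.** The points of $\psi_0(A-\{v_1\})$ are centers of Fatou components of $f_*$ other than $\Omega^*$. Since $\Omega^*$ is a Jordan domain, they can be joined by a compact connected set $\tau$ disjoint from $\overline{\Omega^*}$. For large $n$, $\psi_n(K_1)$ misses $\tau$. Then $\psi_n^{-1}(\tau)$ is a connected set, disjoint from $K_1$, which contains $w$ and $P-\{v_1\}$.

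So $K_1$ has a main hole containing $w$. This hole contains $D$, and hence $v_2$. By Proposition 3.3, $\Omega_1$ is a quasidisc. By Section 5.1, every component of the basin is a Jordan domain. ∎

**Remark:** In the case $c_2\in J(f)-K$, the proof shows that the periodic components are quasidiscs and that $f$ is expanding on their boundaries.

## 6. Examples, and the remaining case

### 6.1 Examples

The basin of infinity of $z^2-1$ has locally connected boundary containing no critical point, and it is not a Jordan domain. So period one must be excluded in Theorem 1.1, and completely invariant components in Theorem 1.2.

Theorem 1.2 fails for maps with three critical points. Pilgrim's map $z\mapsto(z+2)(z-1)^2/(\tfrac32z-1)$ is hyperbolic, and its immediate basin of infinity is not completely invariant. Yet two internal rays of that component land together [P, §5].

### 6.2 A recurrent critical point on the boundary

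If $v_2\in K$, any motion of $v_2$ disturbs the dynamics on $K$, and the argument of Section 5.2 does not apply. The next proposition locates such maps in parameter space.

**Proposition 6.1.** *Let $f_\lambda$, $\lambda\in\mathbb D$, be a holomorphic family of bicritical maps with marked critical points, in which $c_1$ has period $p\geq 2$. Suppose $c_2(0)\in\partial\Omega_j(0)$. Then one of the following holds.*

- *There are parameters $\lambda\to0$ for which $c_2(\lambda)$ lies in the immediate basin of the cycle.*
- *$c_2(\lambda)\in\partial\Omega_j(\lambda)$ for all $\lambda$ near $0$.*

**Proof:** Suppose the first alternative fails. For $\lambda$ near $0$, the Böttcher coordinate is then defined on all of $\Omega_j(\lambda)$, and gives a holomorphic motion of $\Omega_j(0)$. Adding the point $c_2(\lambda)$, we still have a holomorphic motion. By the $\lambda$-lemma [MSS] it is continuous, so $c_2(\lambda)$ stays on $\partial\Omega_j(\lambda)$. ∎

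In the second alternative no nearby map in the family is hyperbolic. So consider the curve of bicritical maps with a critical point of period $p$. Theorem 1.1 covers every map on this curve except possibly those of two kinds:

- limits of hyperbolic maps with both critical points in the immediate basin of the cycle;
- interior points of the set of non-hyperbolic maps, which conjecturally do not exist.

For these remaining maps, Theorem 1.2 reduces the question to the local connectivity of $\partial\Omega_j$. We leave that open.
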